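\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{An Elementary Derivation of Asymptotics for Zero Drift\\ Mostly Symmetric Walks in an Orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kroitor and Melczer found the dominant asymptotics of weighted short step walks in $\N^d$ whose step set has zero drift and is symmetric over all but one axis. Their proof starts from a rational diagonal and estimates a saddle-point integral with a singular amplitude. We give a one-page proof of their theorem, for all dimensions and all positive weights, from the one-dimensional reflection principle, Stirling's formula, and a tail bound for the binomial distribution. A short additional computation gives a closed formula for the second term of the asymptotics of every such model.
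\end{abstract}

How many walks with $n$ steps from a given set start at the origin and remain in the orthant $\N^d$? When the steps have enough symmetry, the kernel method expresses the generating function of these walks as the diagonal of a rational function, whose coefficients can be estimated by analytic combinatorics in several variables (ACSV). Melczer and Mishna~\cite{MM16} carried this out for step sets symmetric over every axis. Melczer and Wilson~\cite{MW19} allowed one symmetry to fail, provided that the drift is non-zero, and Kroitor and Melczer~\cite{KM25} settled the remaining case of zero drift. On the probabilistic side, Denisov and Wachtel~\cite{DW15} found the tail behaviour of the exit time of a centred random walk from a general cone, by coupling the walk with Brownian motion.

Among these symmetric models, those of zero drift are the hardest for ACSV, because two critical points merge. We show that they are easy to count directly. The signs in the symmetric coordinates can be summed out exactly, and the result depends only on how often each of those coordinates moves. These frequencies are so concentrated that the constraint on the last coordinate cannot change them to first order. What remains is a problem in one dimension.

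\section{Short Step Models with Axial Symmetries}

Let $d\geq1$, and let $\mS\subset\{-1,0,1\}^d\setminus\{\mathbf{0}\}$ be a set of steps, each step $\bi$ carrying a real weight $w_\bi>0$. The weight of a walk is obtained by multiplying the weights of its steps, and $s_n$ denotes the total weight of the walks of length $n$ from the origin that stay in $\N^d=\{0,1,2,\dots\}^d$. Keeping the notation of~\cite{KM25}, put
\[ S(\bz)=\sum_{\bi\in\mS}w_\bi z_1^{i_1}\cdots z_d^{i_d}
\qquad\text{and}\qquad
b_j=\sum_{\bi\in\mS,\ i_j=1}w_\bi \quad (1\leq j\leq d), \]
so that $S(\one)$ is the sum of all the weights.

The model is \emph{symmetric over the $j$th axis} if negating the $j$th coordinate of any step gives a step of the same weight. It is \emph{highly symmetric} if this holds for all $j$, and \emph{mostly symmetric} if it holds for all $j<d$. The \emph{drift} of a mostly symmetric model is $\sum_{\bi\in\mS}w_\bi i_d$. The subject of this paper is the following theorem.

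\begin{theorem}[{Zero Drift Asymptotics~\cite{KM25}}]
\label{thm:main}
Suppose that $\mS$ is mostly symmetric, has zero drift, and moves both forwards and backwards in every coordinate. Then
\[ s_n\sim S(\one)^n\cdot n^{-d/2}\cdot\frac{S(\one)^{d/2}}{\pi^{d/2}(b_1\cdots b_d)^{1/2}}. \]
\end{theorem}

The proof in~\cite{KM25} builds on a diagonal representation, and a description of its minimal singularities, from~\cite{MW19}. It localizes a $(d+1)$-fold Cauchy integral on two scales that shrink with $n$, takes a residue, controls a pole that approaches the main saddle point, and bounds the contributions of the other critical points. Since the coordinates of a random step are uncorrelated, one can also approach Theorem~\ref{thm:main} by identifying the harmonic function and the constant in~\cite[Theorem 1]{DW15}. That route moves the work into the general theorem, which rests on strong approximation by Brownian motion.

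\subsection{Our Results}

Our main contribution is an elementary proof of Theorem~\ref{thm:main}. It involves no generating functions, integrals, or Brownian motion, and the only results it quotes are Stirling's formula and the binomial tail bound~\eqref{eq:hoeffding}.

The closest argument we know is that of Garbit and Raschel~\cite[Section 2.2]{GR25}, who treat the planar walk with steps $(\pm1,0),(0,\pm1)$ by conditioning on the number of horizontal steps and applying a Chernoff bound. Our proof shares this combination of conditioning and concentration. Their decomposition is for walks that move one coordinate at a time, and a short step model of that kind with zero drift is highly symmetric. To reach all mostly symmetric models we use two different conditionings, one for the first $d-1$ coordinates and one for the last. Exact decompositions of orthant walks into lower-dimensional walks also appear in the \emph{Hadamard models} of Bostan, Bousquet-M\'elou, Kauers and Melczer~\cite{BBKM16}.

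The method also gives the next term. For $j<d$ let
\[ c_j=\sum_{\bi\in\mS,\ i_j=1}w_\bi\, i_d \]
be the part of the drift carried by the steps that move forwards in the $j$th coordinate.

\begin{theorem}[Second-Order Asymptotics]
\label{thm:second}
Under the hypotheses of Theorem~\ref{thm:main},
\[ s_n= S(\one)^n\cdot n^{-d/2}\cdot\frac{S(\one)^{d/2}}{\pi^{d/2}(b_1\cdots b_d)^{1/2}}
\left(1+\frac{\kappa}{\sqrt n}+O\left(\frac1n\right)\right),
\qquad
\kappa=-\frac14\sqrt{\frac{\pi S(\one)}{b_d}}\;\sum_{j<d}\frac{c_j}{b_j}. \]
\end{theorem}

\begin{rem}
The arXiv version of~\cite{KM25} computes the second term for three particular models and leaves a general method to later work. We have not found the formula for $\kappa$ in the literature.
\end{rem}

Section~\ref{sec:signs} fixes notation and illustrates the idea on two models. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:exact} and~\ref{sec:dominant}. Section~\ref{sec:second} is needed only for Theorem~\ref{thm:second}.

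\section{Random Signs and Lattice Path Enumeration}
\label{sec:signs}

Fix a model satisfying the hypotheses of Theorem~\ref{thm:main}. All implied constants below depend only on this model. Let $X_1,X_2,\dots$ be independent random steps with $\PP(X_k=\bi)=w_\bi/S(\one)$, and write $X_{k,j}$ for the $j$th coordinate of $X_k$. Then $s_n/S(\one)^n$ is the probability that the walk with steps $X_1,\dots,X_n$ stays in $\N^d$. For every $j$ we have
\begin{equation}
\PP(X_{k,j}=1)=\PP(X_{k,j}=-1)=p_j, \qquad\text{where } p_j=b_j/S(\one)>0.
\label{eq:marginal}
\end{equation}
This follows from symmetry when $j<d$, and from zero drift when $j=d$. Hence the number
\[ N_j=|X_{1,j}|+\cdots+|X_{n,j}| \]
of steps that move the $j$th coordinate is binomial, with $n$ trials and mean $2p_jn$.

Let $I$ equal $1$ if the $d$th coordinate of the walk stays non-negative up to time $n$, and $0$ otherwise. Let $u_m$ be the probability that $m$ independent uniform signs $\pm1$ have no negative partial sum, with $u_0=1$. We recall in Lemma~\ref{lem:ballot} that $u_m\sim\sqrt{2/(\pi m)}$. The next two examples serve only as motivation.

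\begin{example}[A highly symmetric model]
Take the steps $(\pm1,0),(0,\pm1)$ with unit weights. Once we know which steps are horizontal, all the signs are independent and uniform, so $s_n/4^n=\E[u_{N_1}u_{N_2}]$. Both $N_1$ and $N_2$ concentrate near $n/2$, which leads to $s_n/4^n\sim 4/(\pi n)$. This is the computation in~\cite[Section 2.2]{GR25}.
\end{example}

\begin{example}[A mostly symmetric model]
\label{ex:mostly}
Following~\cite{KM25}, give the step $(0,1)$ weight two and the steps $(\pm1,-1)$ weight one. Knowing which steps move horizontally now determines every vertical sign, so the previous factorization fails. However, given the whole vertical path, the horizontal signs are still independent and uniform. Thus $s_n/4^n=\E[I\,u_{N_1}]$. Viewed on its own the vertical path is a simple random walk, so $\E[I]=u_n$.

The variables $I$ and $N_1$ are far from independent, since $I=1$ forces $N_1\leq n/2$. But $\PP(I=1)$ decays only polynomially, while $N_1/n$ differs from $1/2$ by a fixed amount with exponentially small probability. This leads to $s_n/4^n\sim u_nu_{\lfloor n/2\rfloor}\sim 2\sqrt2/(\pi n)$.
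\end{example}

\section{Asymptotics in the Zero Drift Case}

\subsection{Sign Computations}
\label{sec:exact}

We begin with a classical count (see Feller~\cite[Chapter III]{Fel68}), whose proof is included for completeness.

\begin{lemma}
\label{lem:ballot}
For $m\geq1$,
\[ u_m=2^{-m}\binom{m}{\lfloor m/2\rfloor}=\sqrt{\frac{2}{\pi m}}\left(1+O\left(\frac1m\right)\right). \]
\end{lemma}

\begin{proof}
Let $W$ be the sum of the $m$ signs. Reflection after the first visit to $-1$ is a bijection from the paths that visit $-1$ and have $W\geq0$ to the paths with $W\leq-2$. Since $W$ is symmetric,
\[ u_m=\PP(W\geq0)-\PP(W\leq-2)=\PP(W\in\{0,1\})=2^{-m}\binom{m}{\lfloor m/2\rfloor}. \]
Stirling's formula gives the estimate.
\end{proof}

The next result applies this count to every coordinate.

\begin{proposition}
\label{prop:exact}
For all $n$,
\[ \frac{s_n}{S(\one)^n}=\E\left[I\,u_{N_1}\cdots u_{N_{d-1}}\right]
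\qquad\text{and}\qquad
\E[I]=\E\left[u_{N_d}\right]. \]
\end{proposition}

\begin{proof}
Condition on the values $X_{k,d}$ and $|X_{k,j}|$ for all $k\leq n$ and $j<d$. This fixes $I$ and $N_1,\dots,N_{d-1}$, and leaves undetermined exactly the $N_j$ signs in each coordinate $j<d$. By symmetry, every choice of these signs gives a walk with steps in $\mS$, and all these walks have the same weight. The signs are therefore independent and uniform. Whether coordinate $j$ stays non-negative depends only on its own $N_j$ signs, so the conditional probability of staying in $\N^d$ is $I\,u_{N_1}\cdots u_{N_{d-1}}$. Taking expectations gives the first identity.

For the second, condition only on $|X_{1,d}|,\dots,|X_{n,d}|$. By~\eqref{eq:marginal} and the independence of the steps, the $N_d$ signs in the last coordinate are then independent and uniform. The conditional expectation of $I$ is thus $u_{N_d}$.
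\end{proof}

\subsection{Computing the Dominant Term}
\label{sec:dominant}

The Chernoff--Hoeffding bound~\cite[Theorem 1]{Hoe63} states that a binomial random variable $N$ with $n$ trials satisfies
\begin{equation}
\PP\big(|N-\E[N]|\geq x\big)\leq 2e^{-2x^2/n} \qquad\text{for all } x>0.
\label{eq:hoeffding}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $v_j=(\pi p_jn)^{-1/2}$, and let $G$ be the event that $|N_j-2p_jn|\leq n^{2/3}$ for all $1\leq j\leq d$. On $G$, Lemma~\ref{lem:ballot} gives $u_{N_j}=v_j\big(1+O(n^{-1/3})\big)$ uniformly. By~\eqref{eq:hoeffding}, the complement of $G$ has probability at most $\epsilon_n=2d\,e^{-2n^{1/3}}$. Since $I$, $u_{N_j}$ and $v_j$ are bounded, the two identities of Proposition~\ref{prop:exact} become
\begin{align*}
s_n/S(\one)^n&=v_1\cdots v_{d-1}\,\E[I]\,\big(1+O(n^{-1/3})\big)+O(\epsilon_n),\\
\E[I]&=v_d\,\big(1+O(n^{-1/3})\big)+O(\epsilon_n).
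\end{align*}
Substitute the second line into the first. As $\epsilon_n=o(n^{-d/2})$, we obtain
\[ \frac{s_n}{S(\one)^n}\sim v_1\cdots v_d=n^{-d/2}\cdot\frac{S(\one)^{d/2}}{\pi^{d/2}(b_1\cdots b_d)^{1/2}}. \qedhere \]
\end{proof}

\subsection{Computing the Second Term}
\label{sec:second}

For Theorem~\ref{thm:second} we keep one more term of $u_{N_j}$. Write $D_j=N_j-2p_jn$, so that $\E[D_j]=0$, $\E[D_j^2]\leq n$ and $|D_j|\leq n$. On $G$, for large $n$, Lemma~\ref{lem:ballot} and the Taylor expansion of $(1+x)^{-1/2}$ give
\begin{equation}
u_{N_j}=v_j\left(1-\frac{D_j}{4p_jn}+O\left(\frac1n+\frac{D_j^2}{n^2}\right)\right).
\label{eq:taylor}
\end{equation}
All the random variables to which we apply~\eqref{eq:taylor} are bounded by a fixed power of $n$. The complement of $G$ therefore contributes less than any power of $n$ to their expectations, and we absorb this contribution into the error terms. We need to know how the event $I=1$ biases $D_j$.

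\begin{lemma}
\label{lem:moments}
We have $\E[I]=v_d+O(n^{-3/2})$ and, for $j<d$,
\[ \E[I D_j^2]=O(n^{1/2}), \qquad \E[I D_j]=\frac{c_j}{b_d}+O(n^{-1/2}). \]
\end{lemma}

\begin{proof}
The first claim follows from $\E[I]=\E[u_{N_d}]$ by taking expectations in~\eqref{eq:taylor}. The conditioning that proved this identity also fixes $D_d$. Multiplying~\eqref{eq:taylor} by $D_d$, and using $\E[D_d]=0$ and $|D_d|\leq n$, we thus get
\begin{equation}
\E[ID_d]=\E[u_{N_d}D_d]=v_d\cdot O\big(1+\E[D_d^2]/n\big)=O(n^{-1/2}).
\label{eq:Dd}
\end{equation}

Let $T$ be the first time that the $d$th coordinate of the walk equals $-1$, and let $\tau=\min(T,n)$. Then $I=1$ exactly when $T>n$, so the first claim gives $\E[\tau]=\sum_{k=0}^{n-1}\PP(T>k)=O(n^{1/2})$. If $f$ is a real function on $\mS$ with $\E[f(X_1)]=0$, then $M=f(X_1)+\cdots+f(X_\tau)$ satisfies Wald's identities
\[ \E[M]=0 \qquad\text{and}\qquad \E[M^2]=\E[f(X_1)^2]\,\E[\tau]. \]
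(Both follow by expanding the sum, because the event $\tau\geq k$ depends only on $X_1,\dots,X_{k-1}$.) For $f(\bi)=|i_j|-2p_j$ we have $ID_j^2\leq M^2$, which proves the second claim. For $f(\bi)=i_d$ we have $M=IZ-(1-I)$, where $Z=X_{1,d}+\cdots+X_{n,d}$. Hence
\begin{equation}
\E[IZ]=1-\E[I]=1+O(n^{-1/2}).
\label{eq:Z}
\end{equation}

Finally, every function of $x\in\{-1,0,1\}$ is a linear combination of $1$, $x$ and $|x|-2p_d$. So there are constants $\alpha_j$ and $\beta_j$ with
\[ \E\big[\,|X_{k,j}|-2p_j \;\big|\; X_{k,d}\big]=\alpha_jX_{k,d}+\beta_j\big(|X_{k,d}|-2p_d\big), \]
the constant term vanishing because the left side has mean zero. Multiplying by $X_{k,d}$ and taking expectations gives $2c_j/S(\one)=2p_d\alpha_j$, that is, $\alpha_j=c_j/b_d$. The steps are independent and $I$ is a function of $X_{1,d},\dots,X_{n,d}$, so summing over $k$ gives
\[ \E[ID_j]=\alpha_j\E[IZ]+\beta_j\E[ID_d]. \]
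The third claim now follows from~\eqref{eq:Dd} and~\eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Multiply the expansions~\eqref{eq:taylor} for $j<d$, bounding cross terms by means of $|D_jD_l|\leq D_j^2+D_l^2$ and $|D_j|\leq n$. Proposition~\ref{prop:exact} and Lemma~\ref{lem:moments} then give
\begin{align*}
\frac{s_n}{S(\one)^n\,v_1\cdots v_{d-1}}
&=\E[I]-\sum_{j<d}\frac{\E[ID_j]}{4p_jn}+O\Bigg(\frac{\E[I]}{n}+\sum_{j<d}\frac{\E[ID_j^2]}{n^2}\Bigg)\\
&=v_d-\frac{S(\one)}{4b_dn}\sum_{j<d}\frac{c_j}{b_j}+O(n^{-3/2}).
\end{align*}
Since $v_d=\sqrt{S(\one)/(\pi b_dn)}$, the last line equals $v_d\big(1+\kappa n^{-1/2}+O(n^{-1})\big)$.
\end{proof}

\section{Conclusion}

The proof explains why zero drift models have the same dominant term whether they are highly or only mostly symmetric: to first order, the events that the $d$ coordinates stay non-negative are independent. It also locates the source of the correction of relative order $n^{-1/2}$. Conditioning the last coordinate to stay non-negative creates an excess of upward steps of order $\sqrt n$, and when $c_j\neq0$ this shifts the mean of $N_j$ by the same order.

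When $d=2$ we have $c_1=w_{(1,1)}-w_{(1,-1)}$, where absent steps have weight zero, and zero drift means $2c_1=w_{(0,-1)}-w_{(0,1)}$. In the plane, therefore, $\kappa$ vanishes exactly for the highly symmetric models. In higher dimensions the terms $c_j/b_j$ can cancel, as in the last model below.

\begin{example}
We compare Theorem~\ref{thm:second} with the three expansions in the concluding section of~\cite{KM25}. The model of Example~\ref{ex:mostly} has $S(\one)=4$, $(b_1,b_2)=(1,2)$ and $c_1=-1$. Thus $\kappa=\sqrt{2\pi}/4$ and
\[ s_n=\frac{4^n}{n}\left(\frac{2\sqrt2}{\pi}+\frac{1}{\sqrt{\pi n}}+O(n^{-1})\right). \]
The eight unweighted steps $(\pm1,0,-1)$, $(0,\pm1,-1)$, $(\pm1,\pm1,1)$ have $(b_1,b_2,b_3)=(3,3,4)$ and $c_1=c_2=1$. Thus $\kappa=-\sqrt{2\pi}/6$ and
\[ s_n=\frac{8^n}{n^{3/2}}\left(\frac{8\sqrt2}{3\pi^{3/2}}-\frac{8}{9\pi\sqrt n}+O(n^{-1})\right). \]
The four unweighted steps $(\pm1,0,1)$, $(0,\pm1,-1)$ have $(b_1,b_2,b_3)=(1,1,2)$ and $c_1=-c_2=1$. Thus $\kappa=0$ and
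\[ s_n=\frac{4^n}{n^{3/2}}\left(\frac{4\sqrt2}{\pi^{3/2}}+O(n^{-1})\right). \]
All three agree with the values that Kroitor and Melczer obtained from singular saddle-point integrals.
\end{example}

\end{document}
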